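\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\Log}{\mathrm{Log}}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The multifractal spectrum over the whole limit set]{The multifractal spectrum over the whole limit set of a conformal graph directed Markov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local dimensions, computed with balls, of the conformal measure of a H\"older family of weights on an infinite conformal graph directed Markov system. Roy and Urba\'nski established the multifractal formalism over a subset $J_r$ of the limit set $J$. We show that it can fail over $J$, even for similarities of an interval. For their class of weights we find the optimal upper bound for the spectrum over $J$, in every dimension, and the exact set of parameters $q$ at which the formalism always holds. Over $J_r$ we prove the formalism at every level, for all summable H\"older families and without any regularity assumption.
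\end{abstract}

\maketitle

\section{Introduction}

The multifractal formalism predicts the size of the sets on which a measure has a given local dimension. For self-similar and self-conformal measures with finitely many generators it is a theorem under the open set condition (see \cite{CM}, \cite{AP}, \cite{Pa} and \cite{PW}).

Our setting is the following. Let $S$ be an infinite conformal graph directed Markov system (CGDMS) in $\R^d$ with limit set $J$, and let $\mu$ be the measure on $J$ determined by a H\"older family of weights $F$. Put
\[
d_\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
f_\mu(\alpha)=\HD\{x\in J:d_\mu(x)=\alpha\},
\]
with $\HD(\emptyset)=-\infty$. The formalism asserts that $f_\mu(\alpha)$ equals
\[
T^*(\alpha)=\inf_{q\in\R}\bigl(q\alpha+T(q)\bigr),
\]
where $T$ is the temperature function of $F$.

When cylinders are used instead of balls, infinite systems were treated in \cite{RM}, \cite{HMU} and \cite{MU}; see also \cite{Io} for countable Markov shifts. Jaerisch and Kesseb\"ohmer \cite{JK}, and then Jaerisch, Kesseb\"ohmer and Munday \cite{JKM}, removed the regularity assumptions from that theory, for $\alpha$ in an open interval. For balls, the closest result is that of Roy and Urba\'nski \cite[Theorem 4.7]{RU}. They take a cofinitely regular system with finiteness parameter $\theta$ and a family $F=\Psi+u\Log$, where $\Psi$ is bounded and $u>\theta$. They obtain the formalism at the levels $\alpha(q)=-T'(q)$ over the set $J_r$ of points whose orbits do not converge to the boundary of the phase space. They pass from $J_r$ to $J$ under additional geometric conditions.

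The natural question is whether these conditions can be dropped. We show that they cannot, and we determine the largest possible failure. When $u<d$, let
\[
q_+=\frac{d-\theta}{d-u},\qquad \ell(\alpha)=d-q_+(d-\alpha)=\theta-q_+(u-\alpha),\qquad
\kappa=\frac{d(u-\theta)}{d-\theta}.
\]
Thus $\ell$ is the line through $(\kappa,0)$, $(u,\theta)$ and $(d,d)$. When $u\ge d$, let $\kappa=u$. Define
\begin{equation}\label{Gamma}
\Gamma(\alpha)=
\begin{cases}
-\infty & \text{if }\alpha<\kappa,\\
\ell(\alpha) & \text{if }\kappa\le\alpha<u\text{ and }\ell(\alpha)\le d-1,\\[2pt]
d-1+\dfrac{(\ell(\alpha)-d+1)^2}{\theta-d+1} & \text{if }\kappa\le\alpha<u\text{ and }\ell(\alpha)>d-1,\\[8pt]
\min\{\theta\alpha/u,\ d-1\} & \text{if }\alpha\ge u.
\end{cases}
\end{equation}
Our main result (Theorems~\ref{main} and~\ref{sharp}) is that
\[
T^*(\alpha)\le f_\mu(\alpha)\le\max\{T^*(\alpha),\Gamma(\alpha)\}\qquad\text{for all }\alpha\ge0,
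\]
and that the upper bound is optimal. For instance, if $d=1$, $\theta=1/3$ and $u=2/3$, then for each $\alpha\in(1/2,2/3)$ there is a self-similar measure with $0\le T^*(\alpha)<f_\mu(\alpha)=3(2\alpha-1)^2$.

The paper is organized as follows. Section~\ref{prelim} collects the geometric facts we need, and Section~\ref{temp} deals with weights, pressure and temperature. In Section~\ref{sub} we prove the formalism over $J_r$ at every level and for every summable H\"older family. Section~\ref{whole} concerns $J$. There we prove the full formalism for real and complex continued fractions, then an upper bound for arbitrary summable families, and finally the bound \eqref{Gamma}. In Section~\ref{opt} we construct systems that attain \eqref{Gamma}, and deduce the exact range of $q$ in which the theorem of Roy and Urba\'nski extends to $J$. Optimality is claimed only for bounded $\Psi$.

Several ideas come from earlier work. Comparing balls with cylinders when the orbit is far from the boundary is the method of \cite{RU}, and approximation by finite subsystems is used in \cite{MU} and \cite{JK}. Grouping small cylinders by their last large ancestor is familiar from the study of box and Assouad type dimensions of limit sets \cite{MU99,BF}. The sets with rapidly growing digits in Section~\ref{opt} are modelled on those of {\L}uczak \cite{Lu}.

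\section{Preliminaries on Graph Directed Markov Systems}\label{prelim}

We use the definition of a CGDMS from \cite[Section 4.2]{MU}. There are finitely many disjoint, compact, connected sets $X_j\subset\R^d$, each the closure of its interior, with union $X$. There are an alphabet $E$, an incidence matrix $A$, and uniform contractions $\varphi_e:X_{t(e)}\to X_{i(e)}$, $e\in E$. These extend conformally to fixed neighbourhoods of the $X_j$, with a uniform H\"older bound on $\log|\varphi_e'|$. The open set condition holds: the sets $\varphi_e(\Int X_{t(e)})$ are disjoint. The cone property holds: every point of $X$ is the vertex of an open cone in $\Int X$ of fixed angle and altitude.

Throughout, $E$ is countably infinite. As in \cite{RU}, the matrix $A$ is finitely primitive, that is, any two letters can be joined by a word from a finite set of words of equal length. Also as in \cite{RU}, the strong open set condition (SOSC) $J\cap\Int X\ne\emptyset$ holds. Here $J=\pi(E_A^\infty)$, where $\pi$ is the coding map. We write $\sigma$ for the shift.

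All words are admissible. Two words are \emph{comparable} if one extends the other. For a finite word $w$ let
\[
\Delta_w=\varphi_w(X_{t(w)}),\qquad r_w=\|\varphi_w'\|\le1 .
\]
For the empty word, $\Delta_w=X$ and $r_w=1$. The letters $C$ and $c$, and the symbols $\lesssim$ and $\asymp$, refer to positive constants that do not depend on words, points or radii. Bounded distortion \cite[Section 4.2]{MU} gives, for some $s<1$,
\begin{equation}\label{bd}
r_vr_w\lesssim r_{vw}\le r_vr_w,\qquad r_w\lesssim s^{|w|},\qquad
|\varphi_w(y)-\varphi_w(z)|\asymp r_w|y-z|\quad(y,z\in X_{t(w)}).
\end{equation}
By the open set condition, $\Delta_v$ can meet $\Int\Delta_w$ only if $v$ and $w$ are comparable. The finiteness parameter is $\theta=\inf\{t:\sum_er_e^t<\infty\}$, and $S$ is cofinitely regular if and only if $\sum_er_e^\theta=\infty$ \cite[Theorem 4.3.4]{MU}.

Balls are open, and $\cN(Z,r)$ is the least number of balls of radius $r$ that cover $Z$.

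\begin{lem}\label{geom}
\begin{itemize}
\item[(a)] For pairwise incomparable words $w$ with $\Delta_w\subset B(x,\rho)$ we have $\sum r_w^d\lesssim\rho^d$. In particular $\theta\le d$.
\item[(b)] Fix $\Lambda>0$. For every bounded set $Z$, the number of words with $\rho\le r_w<2\rho$ and $\dist(\Delta_w,Z)\le\Lambda\rho$ is $\lesssim\cN(Z,\rho)$.
\item[(c)] $\cN(\partial\Delta_w,r)\lesssim(r_w/r)^{d-1}$ for $0<r\le r_w$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{bd}, $\Delta_w$ contains a ball of radius $cr_w$. Comparing volumes gives (a). For (b) we may assume that $Z$ is a ball of radius $\rho$. Chains of comparable words with $\rho\le r_w<2\rho$ have bounded length. So these words split into boundedly many families to which (a) applies.

For (c), shrink the cones so that their axes have finitely many directions. Split $\partial X$ into finitely many sets of small diameter, on each of which one direction works. No point of such a set lies in the cone of another. Hence projection along the axis is bi-Lipschitz on the set, and $\cN(\partial X,r)\lesssim r^{1-d}$ for $r\le1$. Now apply \eqref{bd}.
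\end{proof}

\section{H\"older families of functions, Pressure and Temperature}\label{temp}

Let $F$ be a summable H\"older family of functions \cite[Section 3.1]{MU}, normalized so that $P(F)=0$. Its amalgamated function has a unique invariant Gibbs state $\tilde\mu$ \cite[Corollary 2.7.5]{MU}. The measure $\mu=\tilde\mu\circ\pi^{-1}$ is boundedly equivalent to the $F$-conformal measure, so the two have the same local dimensions. Put $p_w=\tilde\mu([w])>0$. The Gibbs property and the open set condition give
\begin{equation}\label{gibbs}
p_{vw}\asymp p_vp_w,\qquad \mu(\Int\Delta_w)\le p_w\le\mu(\Delta_w).
\end{equation}
With $\Log=\{\log|\varphi_e'|\}_{e\in E}$, the pressure of $qF+t\Log$ is
\[
P(q,t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}p_w^qr_w^t .
\]
Following \cite{JK}, the temperature is $T(q)=\inf\{t:P(q,t)\le0\}$, possibly $+\infty$. Then
\begin{equation}\label{conv}
\sum_wp_w^qr_w^t<\infty\qquad\text{for }t>T(q).
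\end{equation}
We shall use the two halves of $T^*=\min\{T^*_+,T^*_-\}$, namely
\[
T^*_+(\alpha)=\inf_{q\ge0}(q\alpha+T(q)),\qquad T^*_-(\alpha)=\inf_{q\le0}(q\alpha+T(q)).
\]

Suppose that $F=\Psi+u\Log$, with $\Psi$ a bounded H\"older family and $u>\theta$. Then $p_e\asymp r_e^u$, and restricting \eqref{conv} to letters yields
\begin{equation}\label{Tlow}
T(q)\ge\theta-qu .
\end{equation}
If moreover $S$ is cofinitely regular, then $T(q)$ is the zero of $P(q,\cdot)$, and $T$ is convex and real-analytic on $\R$ \cite[Corollary 3.2 and Theorem 3.3]{RU}. In that case we put $\alpha(q)=-T'(q)$, so that $T^*(\alpha(q))=q\alpha(q)+T(q)$.

We return to general $F$. By SOSC there is a word $\xi$ with $\Delta_\xi\subset\Int X$. A \emph{loop} is a word $w$ that begins with $\xi$ and for which $w\xi$ is admissible. Loops can be concatenated freely. A \emph{block of type $(a,b,\e)$} is a finite nonempty set $W$ of loops of equal length for which there is $L\ge1/\e$ with
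\[
|\log r_w+L|\le\e L,\qquad|\log p_w+aL|\le\e L\quad(w\in W),\qquad\log\#W\ge(b-\e)L .
\]

\begin{lem}\label{blocks}
If $T^*(\alpha)>-\infty$, there are blocks of type $(\alpha,T^*(\alpha),\e)$ for all $\e>0$.
\end{lem}

\begin{proof}
Let $\cP\subset\R^2$ be the set of pairs $(a,b)$ that have blocks for all $\e>0$. It is closed and stable under decreasing $b$, and $b\le d$ on $\cP$ by Lemma~\ref{geom}(a). It is also convex. To see this, concatenate $n_1$ loops from one block and $n_2$ from another, and take $L=n_1L_1+n_2L_2$. The error in \eqref{bd} and \eqref{gibbs} is $O(n_1+n_2)=O(\e L)$, and $n_1L_1/L$ can approximate any number in $[0,1]$.

Fix $q$ and $t<T(q)$, so that $P(q,t)>0$. By finite primitivity, every word can be padded to a loop, adding a fixed number of letters and changing $p_w$ and $r_w$ by bounded factors. Hence there is a finite set $W$ of loops of equal length with $\sum_Wp_w^qr_w^t$ as large as we please. We may therefore assume that $\sum_{W^n}p_w^qr_w^t\ge1$ for all $n$. Split $W^n$ into $O(n^2)$ classes according to the integer parts of $\log r_w$ and $\log p_w$. Some class $W_n$ carries at least $cn^{-2}$ of the sum. On it, $\log r_w=-L_n+O(1)$ and $\log p_w=-a_nL_n+O(1)$, with $L_n\asymp n$ and $a_n$ bounded. Consequently
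\[
\log\#W_n\ge(qa_n+t)L_n-O(\log n).
\]
A limit point $a$ of $(a_n)$ satisfies $(a,qa+t)\in\cP$. Thus $\sup_\cP(b-qa)\ge T(q)$.

The set $\cP$ is the hypograph of a proper, upper semicontinuous, concave function. By the Fenchel--Moreau theorem, its value at $\alpha$ is $\inf_q\bigl(q\alpha+\sup_\cP(b-qa)\bigr)\ge T^*(\alpha)$.
\end{proof}

\section{Multifractal analysis over a subset of $J$}\label{sub}

As in \cite{RU}, let
\[
J_r=\Bigl\{\pi(\omega):\limsup_{n\to\infty}\dist(\pi(\sigma^n\omega),\partial X)>0\Bigr\},\qquad
f_{r,\mu}(\alpha)=\HD\{x\in J_r:d_\mu(x)=\alpha\}.
\]
We begin with the lower bound.

\begin{prop}\label{lower}
For every $\alpha\ge0$ we have $f_{r,\mu}(\alpha)\ge T^*(\alpha)$.
\end{prop}

\begin{proof}
Assume that $b=T^*(\alpha)>-\infty$. Take blocks $W_k$ of type $(\alpha,b,1/k)$, with parameters $L_k$. Form a sequence $V_1,V_2,\dots$ by listing $W_1$ $n_1$ times, then $W_2$ $n_2$ times, and so on, where $n_kL_k\ge kL_{k+1}$. Let $\Lambda_m$ be the sum of the parameters of $V_1,\dots,V_m$. Then $\Lambda_{m+1}/\Lambda_m\to1$ and $m=o(\Lambda_m)$.

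For $v_i\in V_i$, put $x=\pi(v_1v_2\cdots)$ and $w_m=v_1\cdots v_m$. We have
\[
\log r_{w_m}=-\Lambda_m+o(\Lambda_m),\qquad\log p_{w_m}=-\alpha\Lambda_m+o(\Lambda_m).
\]
Since $v_{m+1}$ begins with $\xi$, the point $x$ lies in $J_r$, and
\[
B(x,cr_{w_m})\subset\Int\Delta_{w_m}\subset\Delta_{w_m}\subset B(x,Cr_{w_m}).
\]
By \eqref{gibbs}, $d_\mu(x)=\alpha$. Now choose the $v_i$ independently and uniformly. The law of $x$ gives each such ball $B(x,cr_{w_m})$ mass at most $\exp(-b\Lambda_m+o(\Lambda_m))$. The mass distribution principle completes the proof.
\end{proof}

For $\beta>0$, let $H_\beta$ be the set of points $x$ for which infinitely many words satisfy
\[
\dist(x,\Delta_w)\le r_w\qquad\text{and}\qquad p_w>r_w^\beta .
\]

\begin{lem}\label{easy}
For every $\alpha\ge0$ we have $f_\mu(\alpha)\le T^*_-(\alpha)$ and $\inf_{\beta>\alpha}\HD(H_\beta)\le T^*_+(\alpha)$.
\end{lem}

\begin{proof}
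Suppose that $\sum r_w^b<\infty$ over some family of words. The points lying within $r_w$ of $\Delta_w$ for infinitely many of these words form a set of dimension at most $b$. This set is empty if $b\le0$.

If $q\ge0$ and $p_w>r_w^\beta$, then $r_w^{q\beta+t}\le p_w^qr_w^t$. So $\HD(H_\beta)\le q\beta+T(q)$ by \eqref{conv}. Next let $d_\mu(\pi(\omega))=\alpha>\beta$. By \eqref{gibbs}, all long prefixes $w$ of $\omega$ satisfy $p_w\le r_w^\beta$, and hence $r_w^{q\beta+t}\le p_w^qr_w^t$ for $q\le0$. So $f_\mu(\alpha)\le q\beta+T(q)$ for $q\le 0$. Let $\beta\to\alpha$ in both estimates.
\end{proof}

\begin{thm}\label{Jr}
Let $S$ be a finitely primitive CGDMS satisfying SOSC, and let $F$ be any summable H\"older family. Then $f_{r,\mu}(\alpha)=T^*(\alpha)$ for every $\alpha\ge0$. In particular, $T^*(\alpha)$ is either nonnegative or $-\infty$.
\end{thm}

\begin{proof}
Let $x=\pi(\omega)$, with $\omega$ as in the definition of $J_r$. By \eqref{bd} and \eqref{gibbs}, there is $c_x>0$ such that
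\begin{equation}\label{good}
\mu(B(x,c_xr_w))\le c_x^{-1}p_w\qquad\text{for infinitely many prefixes $w$ of $\omega$.}
\end{equation}
If $d_\mu(x)=\alpha$, then \eqref{good} puts $x$ in $H_\beta$ for every $\beta>\alpha$. Apply Lemma~\ref{easy} and Proposition~\ref{lower}.
\end{proof}

\section{Multifractal analysis over $J$}\label{whole}

\subsection{Multifractal analysis over $J$ under a condition on neighbouring cylinders}

The proof just given applies to all of $J$ whenever \eqref{good} holds at every point.

\begin{prop}\label{neigh}
Suppose there are $c>0$ and a finite set $E_0\subset E$, whose limit set misses $\partial X$, such that for all $e\notin E_0$
\[
\dist(\Delta_e,\partial X)\ge cr_e\qquad\text{and}\qquad\sum\{p_{e'}:\dist(\Delta_{e'},\Delta_e)<cr_e\}\lesssim p_e .
\]
Then $f_\mu(\alpha)=T^*(\alpha)$ for every $\alpha\ge0$.
\end{prop}

\begin{proof}
Let $x=\pi(\omega)$. If all but finitely many letters of $\omega$ are in $E_0$, then $x\in J_r$. Otherwise $\omega$ has infinitely many prefixes $we$ with $e\notin E_0$. For a small constant $c'$, the ball $B(x,c'r_{we})$ lies in $\Int\Delta_w$ and meets only those $\Delta_{we'}$ for which $e'$ occurs in the above sum. This gives \eqref{good}.
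\end{proof}

\begin{example}
Complex continued fractions are generated by $\varphi_e(z)=1/(e+z)$, $e\in\mathbb N+i\mathbb Z$. Take the square $X=[0,1]\times[-\frac12,\frac12]$ as phase space. It contains the usual disc $\overline B(\frac12,\frac12)$, which contains every $\Delta_e$, so the limit set is unchanged. Although $|\varphi_1'(0)|=1$, the estimates \eqref{bd} hold by Koebe's theorem, and these are the only contraction properties we use.

For large $|e|$, the image under $1/z$ of the $\frac12$-neighbourhood of $e+X$ lies in $\Int X$ and contains the $cr_e$-neighbourhood of $\Delta_e$. It meets at most nine sets $\Delta_{e'}$, all with $r_{e'}\asymp r_e$. The limit set of any finite subsystem lies in the open disc. Hence, for $F=\Psi+u\Log$, the formalism holds over the whole limit set and at every level. The same argument applies to real continued fractions on $[0,1]$.
\end{example}

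\subsection{Multifractal analysis over $J$ for arbitrary weights}

In general a ball may receive most of its mass from many cylinders far smaller than itself. For a word $v$ and $r<r_v$, put
\[
m_v(x,r)=\sum\{p_{ve}:e\in E,\ r_{ve}\le r,\ \Delta_{ve}\cap B(x,r)\ne\emptyset\}.
\]
Call $(q,t)$ a \emph{test pair} if
\[
q>0,\qquad t\le\min\{0,d(1-q)\},\qquad\sum_{e\in E}p_e^qr_e^t<\infty .
\]
For example, $(1,0)$ is a test pair. Let $\gamma(\alpha)$ be the infimum of $q\alpha+t$ over all test pairs.

\begin{lem}\label{holder}
If $(q,t)$ is a test pair and $Z$ is $r$-separated, then $\sum_{z\in Z}m_v(z,r)^q\lesssim p_v^qr_v^tr^{-t}$.
\end{lem}

\begin{proof}
Let $e$ run over the letters in the sum defining $m_v(z,r)$, and put $a_e=r_{ve}/r\le1$. We claim that $m_v(z,r)^q\lesssim\sum p_{ve}^qa_e^t$. For $q\le1$ this follows from subadditivity and $t\le0$. For $q>1$, H\"older's inequality gives
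\[
m_v(z,r)^q\le\Bigl(\sum p_{ve}^qa_e^t\Bigr)\Bigl(\sum a_e^{-t/(q-1)}\Bigr)^{q-1}.
\]
Since $-t/(q-1)\ge d$, the last factor is bounded by Lemma~\ref{geom}(a). This proves the claim. Each letter occurs for boundedly many $z\in Z$, and $p_{ve}^qr_{ve}^t\asymp p_v^qr_v^t\,p_e^qr_e^t$. Sum over $z$.
\end{proof}

Fix $\alpha\ge0$. For $\beta>\alpha$, let $Y_\beta=\{x\in J:d_\mu(x)=\alpha\}\setminus H_\beta$. By Lemma~\ref{easy},
\begin{equation}\label{reduce}
\text{if $\HD(Y_\beta)\le b$ for all $\beta>\alpha$, then}\quad
f_\mu(\alpha)\le\min\bigl\{T^*_-(\alpha),\max\{T^*_+(\alpha),b\}\bigr\}.
\end{equation}
The right-hand side is at most $\max\{T^*(\alpha),b\}$.

Fix $\beta>\alpha$ and $\eta\in(\alpha/\beta,1)$. Then let $\e>0$ be so small that $\alpha+2\e\le\eta\beta$. For $N\in\mathbb N$, let $Y$ be the set of $x\in J$ such that
\begin{equation}\label{Y}
\mu(B(x,r))\ge N^{-1}r^{\alpha+\e}\ \text{ for }r\le1,\qquad
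p_w\le Nr_w^\beta\ \text{ whenever }\dist(x,\Delta_w)\le r_w .
\end{equation}
As $N$ varies, these sets cover $Y_\beta$. So a bound $\HD(Y)\le b+O(\e)$, uniform in $N$, implies $\HD(Y_\beta)\le b$. From now on the constants $C$ and $c$ may depend on all these parameters.

Let $x\in Y$ and $r<1$. Every sequence in $\pi^{-1}(B(x,r))$ has a shortest prefix $ve$ with $r_{ve}\le r$. Hence $\mu(B(x,r))\le\sum_{r_v>r}m_v(x,r)$. By Lemma~\ref{geom}(b), only $O(\log(2/r))$ terms are nonzero. So there is a word $v$ with
\[
r_v>r\qquad\text{and}\qquad m_v(x,r)\ge cr^{\alpha+2\e}.
\]
We call $v$ a \emph{witness} for $x$ at scale $r$.

\begin{lem}\label{witness}
Let $x\in Y$, and let $v$ be a witness for $x$ at scale $r$.
\begin{itemize}
\item[(a)] $\dist(x,\Delta_v)<r$, $\ p_v\le Nr_v^\alpha$ and $r_v\gtrsim r^\eta$.
\item[(b)] If $r<r_w$ and $B(x,r)\subset\Int\Delta_w$, then $v$ extends $w$ (possibly $v=w$).
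\item[(c)] For a test pair $(q,t)$, the points of $Y$ having $v$ as a witness at scale $r$ can be covered by $Cp_v^qr_v^t\,r^{-q\alpha-t-2q\e}$ balls of radius $r$.
\item[(d)] If $x\in\Delta_w$, then $\dist(x,\partial\Delta_w)\le C_0r_w^{1/\eta}$, with $C_0$ independent of $x$ and $w$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\Delta_v$ meets $B(x,r)$, so $cr^{\alpha+2\e}\le p_v\le Nr_v^\beta$. This gives (a). In (b), any word $ve$ occurring in $m_v(x,r)$ is comparable with $w$ and has $r_{ve}<r_w$, so it extends $w$ properly. Part (c) is Lemma~\ref{holder} applied to a maximal $r$-separated set. For (d), let $\rho=\min\{1,\dist(x,\partial\Delta_w)\}$. If $\rho>0$, then $N^{-1}\rho^{\alpha+\e}\le p_w\le Nr_w^\beta$ by \eqref{gibbs} and \eqref{Y}.
\end{proof}

The key point is that witnesses exist at every scale, and lie near $Y$ at a much coarser scale. This lets us bound the covering numbers of $Y$ in terms of themselves.

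\begin{lem}\label{cover}
Let $(q,t)$ be a test pair, $g=q\alpha+t$ and $\e_1=3q\e/(1-\eta)$. Then
\[
\cN(Y,r)\lesssim r^{-g-\e_1}\quad(r\le1),\qquad
\cN(Y\cap\Delta_w,r)\lesssim(r_w/r)^{\max\{g,d-1\}}\,r^{-\e_1}\quad(r\le r_w).
\]
\end{lem}

\begin{proof}
Put $n(r)=\cN(Y\cap\Delta_w,r)$ and $G=\max\{g,d-1\}$, and let $r<r_w$. Points within $r$ of $\partial\Delta_w$ need at most $C(r_w/r)^{d-1}$ balls. Every other point of $Y\cap\Delta_w$ has a witness $v$ with $cr^\eta\le r_v\le r_w$. By Lemma~\ref{geom}(b), at most $Cn(\rho)$ such witnesses have $\rho\le r_v<2\rho$. By Lemma~\ref{witness}(a,c), each of them accounts for at most $C(\rho/r)^gr^{-2q\e}$ balls. Therefore
\begin{equation}\label{rec}
n(r)\le C(r_w/r)^{d-1}+Cr^{-2q\e}\sum_\rho n(\rho)(\rho/r)^g,
\end{equation}
where $\rho$ runs over the powers of $2$ in $[cr^\eta/2,r_w]$.

We prove that $n(r)\le M(r_w/r)^Gr^{-\e_1}$ by induction over dyadic ranges of $r$. Let $r_0$ be a small constant. For $r\ge r_0r_w$ the bound is trivial once $M$ is large in terms of $r_0$. For smaller $r$, every $\rho$ in \eqref{rec} is at least $2r$, so the induction hypothesis applies to it. Since $\sum\rho^{-\e_1}\lesssim r^{-\eta\e_1}$ and $2q\e+\eta\e_1=\e_1-q\e$, we obtain
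\[
n(r)\le(C+CMr^{q\e})(r_w/r)^Gr^{-\e_1}.
\]
This closes the induction if $Cr_0^{q\e}\le1/2$ and $M\ge2C$.

Every word extends the empty word. So for $Y$ itself the first term of \eqref{rec} is absent, and the same induction works with $G=g$.
\end{proof}

We next exploit Lemma~\ref{witness}(d), which forces the points of $Y$ to hug the boundaries of their cylinders. Let
\[
\cB(w)=\{\tau:\ w\tau\text{ is admissible and }\dist(\Delta_{w\tau},\partial\Delta_w)\le3r_{w\tau}\}.
\]
By Lemma~\ref{geom}(b,c), uniformly in $w$,
\begin{equation}\label{bsum}
\sum_{\tau\in\cB(w)}r_\tau^D\lesssim1\qquad\text{for each fixed }D>d-1 .
\end{equation}
A \emph{successor} of $w$ is a word $w'=w\tau e$ with
\[
\tau\in\cB(w),\qquad e\in E,\qquad\Delta_{w'}\cap Y\ne\emptyset,\qquad r_{w'}\le C_0r_w^{1/\eta}.
\]
Iterating, we obtain the successors of $w$ of each generation $k\ge1$. Put $Y'=Y\setminus\bigcup_w\partial\Delta_w$. The set removed has dimension at most $d-1$.

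\begin{lem}\label{chain}
Let $\Omega$ be a positive function on words and let $\e_2>0$. Suppose that
\[
\sum_{w'\text{ successor of }w}\Omega(w')r_{w'}^{\e_2}\lesssim\Omega(w)\qquad\text{for all }w.
\]
Put $\e_3=2\e_2/(1-\eta)$. Then $Y'$ is a countable union of sets, each of which has, for every $k$, a cover by cylinders $\Delta_w$ with $|w|\ge k$ and $\sum\Omega(w)r_w^{\e_3}=O(2^{-k})$.
\end{lem}

\begin{proof}
Since $\e_3=2\e_2+\eta\e_3$, a successor satisfies $r_{w'}^{\e_3}\lesssim r_{w'}^{\e_2}r_w^{\e_2}r_w^{\e_3}$. Hence there is $r_*>0$ such that, whenever $r_w\le r_*$, we have $C_0r_w^{1/\eta}<r_w$ and
\[
\sum_{w'}\Omega(w')r_{w'}^{\e_3}\le\tfrac12\,\Omega(w)r_w^{\e_3}.
\]

Let $x=\pi(\omega)\in Y'$, and let $w_0$ be a prefix of $\omega$ with $r_{w_0}\le r_*$. Given $w_k$, let $w_{k+1}$ be the shortest prefix of $\omega$ with $r_{w_{k+1}}<\dist(x,\partial\Delta_{w_k})$. By Lemma~\ref{witness}(d), it has the form $w_k\tau e$ and satisfies $r_{w_{k+1}}\le C_0r_{w_k}^{1/\eta}$. By minimality, $\tau\in\cB(w_k)$. So $w_{k+1}$ is a successor of $w_k$. Now split $Y'$ according to $w_0$, and cover each part by the successors of $w_0$ of generation $k$.
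\end{proof}

\begin{thm}\label{general}
Let $S$ be a finitely primitive CGDMS satisfying SOSC, and let $F$ be any summable H\"older family. For every $\alpha\ge0$,
\[
T^*(\alpha)\le f_\mu(\alpha)\le\max\{T^*(\alpha),b(\alpha)\},\qquad\text{where }\
b(\alpha)=\min\bigl\{\gamma(\alpha),\max\{\theta,d-1\}\bigr\}.
\]
More precisely, $\HD(Y_\beta)\le b(\alpha)$ for all $\beta>\alpha$.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{lower}. By Lemma~\ref{cover}, $\HD(Y)\le g+\e_1$, and $Y$ is empty if $g+\e_1<0$. Thus $\HD(Y_\beta)\le\gamma(\alpha)$.

Next let $D>\max\{\theta,d-1\}$. By \eqref{bsum} and $\sum_er_e^D<\infty$, Lemma~\ref{chain} applies to $\Omega(w)=r_w^D$ with any $\e_2>0$. Hence $\HD(Y)\le D$. Conclude by \eqref{reduce}.
\end{proof}

\subsection{Multifractal analysis over $J$ for the families $\Psi+u\Log$}

We can now prove the bound announced in the introduction. Cofinite regularity is not needed.

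\begin{thm}\label{main}
Let $S$ be a finitely primitive CGDMS in $\R^d$ satisfying SOSC, with finiteness parameter $\theta$. Let $F=\Psi+u\Log$, where $\Psi$ is a bounded H\"older family, $u>\theta$ and $P(F)=0$. Then, for every $\alpha\ge0$,
\[
T^*(\alpha)\le f_\mu(\alpha)\le\max\{T^*(\alpha),\Gamma(\alpha)\}.
\]
Moreover, $f_\mu(\alpha)=T^*(\alpha)$ if $T^*(\alpha)=T^*_-(\alpha)$, or if $\alpha\ge u$ and $\Gamma(\alpha)\le\theta$.
\end{thm}

\begin{proof}
The lower bound and the case $T^*=T^*_-$ follow from Proposition~\ref{lower} and Lemma~\ref{easy}. Recall that $p_e\asymp r_e^u$.

\smallskip
\emph{Case 1: $\alpha\ge u$.} The pair $(q,0)$ is a test pair for $\theta/u<q\le1$, so $\gamma(\alpha)\le\theta\alpha/u$. Hence $b(\alpha)\le\max\{\theta,\Gamma(\alpha)\}$. Also $T^*_+(\alpha)\ge\theta$ by \eqref{Tlow}. Both assertions about this case follow from \eqref{reduce}.

\smallskip
\emph{Case 2: $\alpha<u$ and $u\ge d$.} The pair $(q,u(1-q))$ is a test pair for all $q\ge1$, so $\gamma(\alpha)=-\infty$.

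\smallskip
\emph{Case 3: $\alpha<u<d$.} For $1<q<q_+$, the pair $(q,d(1-q))$ is a test pair, because $qu+d(1-q)>\theta$. So $\gamma(\alpha)\le\ell(\alpha)$, and $Y_\beta=\emptyset$ if $\alpha<\kappa$. By \eqref{reduce}, we are done unless
\[
\ell(\alpha)>d-1\qquad\text{and}\qquad T^*_+(\alpha)<\ell(\alpha),
\]
which we now assume. Fix $q\in(1,q_+)$ and $D\in(d-1,\ell(\alpha))$, and put
\[
t=d(1-q),\quad g=q\alpha+t,\quad\vartheta=qu+t,\quad\lambda=\frac{g-D}{\vartheta-D},\quad\Gamma'=\lambda g+(1-\lambda)D .
\]
Then $\ell(\alpha)<g<\vartheta$ and $0<\lambda<1$. Also $\Gamma'\to\Gamma(\alpha)$ as $q\to q_+$ and $D\to d-1$. So it suffices to prove that $\HD(Y')\le\Gamma'+O(\e)$.

We first claim that, uniformly in $w$,
\begin{equation}\label{bsum2}
\sum_{\tau\in\cB(w)}p_\tau^qr_\tau^t\lesssim1 .
\end{equation}
Terms with $p_\tau\le r_\tau^\alpha$ are at most $r_\tau^g$, and \eqref{bsum} handles them. For the others, choose $q_1\ge0$ with $q_1\alpha+T(q_1)<\ell(\alpha)$. Since $q_1u+T(q_1)\ge\theta=\ell(u)$ by \eqref{Tlow}, we have $q_1>q_+>q$. So for $p_\tau>r_\tau^\alpha$,
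\[
p_\tau^qr_\tau^t=(p_\tau r_\tau^{-\alpha})^qr_\tau^g\le p_\tau^{q_1}r_\tau^{g-q_1\alpha}.
\]
These terms are summable by \eqref{conv}, because $g-q_1\alpha>T(q_1)$. This proves \eqref{bsum2}.

Now let
\[
\Omega(w)=(p_w^qr_w^t)^\lambda\,(r_w^D)^{1-\lambda}.
\]
Then $\Omega(vw)\asymp\Omega(v)\Omega(w)$. By \eqref{bsum}, \eqref{bsum2} and H\"older's inequality, $\sum_{\tau\in\cB(w)}\Omega(\tau)\lesssim1$. The choice of $\lambda$ gives $\Omega(e)\asymp r_e^{\lambda\vartheta+(1-\lambda)D}=r_e^g$ for letters $e$.

Given a word $v$, consider the letters with $\Delta_{ve}\cap Y\ne\emptyset$ and $\rho\le r_{ve}<2\rho$. By Lemmas~\ref{geom}(b) and~\ref{cover}, there are at most $C(r_v/\rho)^g\rho^{-\e_1}$ of them, and each has $\Omega(e)\asymp(\rho/r_v)^g$. Summing over dyadic $\rho$, we get
\[
\sum_{e:\ \Delta_{ve}\cap Y\ne\emptyset}\Omega(e)\,r_{ve}^{2\e_1}\lesssim1 .
\]
Taking $v=w\tau$ and summing over $\tau\in\cB(w)$ shows that Lemma~\ref{chain} applies with $\e_2=2\e_1$.

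It remains to cover $Y'\cap\Delta_w$ efficiently. If $r_w$ is small, Lemma~\ref{witness}(d) shows that this set is covered by the sets
\[
Y(w,r)=\{x\in Y\cap\Delta_w:\ r\le\dist(x,\partial\Delta_w)<2r\},
\]
where $r<r_w$ is a power of $2$. By Lemma~\ref{geom}(c),
\[
\cN(Y(w,r),r)\lesssim r_w^D\,r^{-D}.
\]
By Lemma~\ref{witness}(a,b), a witness at scale $r$ for a point of $Y(w,r)$ has the form $w\tau$ with $\tau\in\cB(w)$. So Lemma~\ref{witness}(c) and \eqref{bsum2} give
\[
\cN(Y(w,r),r)\lesssim p_w^qr_w^t\,r^{-g-2q\e}.
\]
The geometric mean of these bounds, with weights $1-\lambda$ and $\lambda$, yields $\cN(Y(w,r),r)\lesssim\Omega(w)r^{-\Gamma'-2q\e}$. Therefore
\[
\sum_r\cN(Y(w,r),r)\,r^{\Gamma'+2q\e+\e_3}\lesssim\Omega(w)r_w^{\e_3}.
\]
By Lemma~\ref{chain}, $\HD(Y')\le\Gamma'+2q\e+\e_3=\Gamma'+O(\e)$.
\end{proof}

\section{Optimality of the upper bound}\label{opt}

In this section $X=[0,1]^d$. Cubes are closed and parallel to the axes, and \emph{height} means the last coordinate. A family $\cE$ of cubes in $X$, with disjoint interiors and sides $r_e\le1/2$, defines a conformal iterated function system of homotheties. A positive probability vector with $p_e\asymp r_e^u$ defines a family $F=\Psi+u\Log$, by $\psi_e=\log(p_e/r_e^u)$. The measure $\mu$ is then the self-similar measure $\mu=\sum_ep_e\,\mu\circ\varphi_e^{-1}$.

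\subsection{Large level sets}

Fix $0<\theta<\min\{u,d\}$ and $\alpha\ne u$ with $\Gamma(\alpha)>0$. Write $\Gamma=\Gamma(\alpha)$, and $\ell=\ell(\alpha)$ if $\alpha<u$. Note that $\Gamma<\alpha$. If $\alpha<u$, then $u<d$ and $\Gamma\le\ell<\min\{\alpha,\theta\}$.

We shall place mass at prescribed positions by \emph{filling} auxiliary cubes, called \emph{boxes}. Consider a box of side $\rho$. If $\alpha<u$ and $0<R\le1$, filling it with parameter $R$ means cutting it into $k^d$ equal cubes, where $k=\lceil(R\rho)^{-(u-\alpha)/(d-u)}\rceil$. Since $q_+(u-\alpha)=\theta-\ell$, these cubes satisfy
\begin{equation}\label{fill}
\sum r_e^u\asymp R^{\alpha-u}\rho^\alpha,\qquad\sum r_e^\theta\asymp R^{\ell-\theta}\rho^\ell .
\end{equation}
If $\alpha>u$, we only use $R=1$, and filling means choosing one subcube of side $\rho^{\alpha/u}$. In both cases, when $R=1$,
\begin{equation}\label{fill1}
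\sum r_e^u\asymp\rho^\alpha,\qquad\sum r_e^\theta\lesssim\rho^\Gamma .
\end{equation}

\begin{prop}\label{core}
There are $\delta_0>0$ and a family $\cE_0$ of cubes lying at heights at most $1/2$, with $\sum_{\cE_0}r_e^t<\infty$ for all $t>\theta$, that have the following property. Let $\cE\supset\cE_0$, where the additional cubes lie at heights above $3/4$. Let $(p_e)_{e\in\cE}$ be a probability vector with $p_e=\delta r_e^u$ on $\cE_0$, where $0<\delta\le\delta_0$. Then $f_\mu(\alpha)\ge\Gamma$.
\end{prop}

\begin{proof}[Proof when $\Gamma\le d-1$]
Here $d\ge2$. Take a compact Ahlfors $\Gamma$-regular set $K\subset[0,\frac14]^{d-1}$. The family $\cE_0$ consists of:
\begin{itemize}
\item the cubes of side $\frac18$ that tile $[0,1]^{d-1}\times[0,\frac18]$, which we call floor cubes;
\item the cube $e_0=[0,\frac14]^{d-1}\times[\frac14,\frac12]$;
\item the fillings, with $R=1$, of the boxes $I\times[\frac14-2^{1-j},\frac14-2^{-j}]$, where $j\ge4$ and $I\subset[0,\frac14]^{d-1}$ is a dyadic cube of side $2^{-j}$ meeting $K$.
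\end{itemize}
There are $O(2^{\Gamma j})$ boxes of side $2^{-j}$. By \eqref{fill1}, the sum of $r_e^t$ over all fillings is $\lesssim\sum_j2^{-(t-\theta)j}<\infty$ for $t>\theta$.

The floor cubes generate the bottom face of $X$, so $K\times\{\frac14\}\subset J$. Let $\delta_0=\min\{1,8^{u-\alpha}\}$. Every coding of a point of height less than $8^{-n}$ begins with $n$ floor cubes. Hence $\mu(B(y,8^{-n}))\lesssim(\delta8^{-u})^n\le8^{-\alpha n}$ for $y$ in the bottom face.

Let $x\in K\times\{\frac14\}$ and let $r$ be small. The ball $B(x,r)$ meets only $e_0$ and boxes. By the last estimate, $e_0$ contributes $O(r^\alpha)$ to its measure. The boxes contribute at most
\[
C\sum_{2^{-j}<r}(2^jr)^\Gamma2^{-\alpha j}\lesssim r^\alpha .
\]
On the other hand, $B(x,r)$ contains a box of side $\asymp r$. So $\mu(B(x,r))\asymp r^\alpha$ on a set of dimension $\Gamma$.
\end{proof}

\begin{proof}[Proof when $\Gamma>d-1$]
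Now $\alpha<u<d$ and $D:=d-1<\ell$. With $\lambda=(\ell-D)/(\theta-D)$ we have $\Gamma=D+\lambda(\ell-D)$. Take $\delta_0=1$.

\smallskip
\emph{Construction.} Put $b=2^{d/\ell}>2$. Cut a cube of side $\rho$ into $2^d$ cubes of side $\rho/2$. Its \emph{children} are the cubes of side $\rho/b$ concentric with these. The part of such a half-cube outside the child is the \emph{collar} of the child. Fix $\chi=2^{-i_0}\le1/4$ such that the thickness of each collar is at least $3\chi$ times the side of the child.

We proceed in stages $n=1,2,\dots$, starting from $R_1=1$. Given $R_n$, let
\begin{equation}\label{hn}
h_n=2+\Bigl\lceil\frac{\theta-\ell}{\ell-D}\log_2\frac1{R_n}\Bigr\rceil,\quad\text{so that}\quad
2^{-(\ell-D)h_n}\asymp R_n^{\theta-\ell}\ \text{ and }\ R_n2^{-h_n}\asymp R_n^{1/\lambda}.
\end{equation}
Cut the slab $[0,1]^D\times[2^{-h_n},2^{1-h_n}]$ into $2^{Dh_n}$ \emph{cells} of side $2^{-h_n}$. The \emph{carriers} of stage $n$ are the descendants of generation $i_n$ of these cells. Their side is $\varrho_n=2^{-h_n}b^{-i_n}$, and we put $R_{n+1}=R_n\varrho_n$. We choose $i_n\ge1$ so large that $h_{n+1}>h_n$ and $R_{n+1}\le(R_n2^{-h_n})^n$.

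The boxes of stage $n$ are of two kinds.
\begin{itemize}
\item For each descendant of a cell, of generation $1,\dots,i_n$ and side $\rho$, take one box of side $\chi\rho$ directly above it, at distance $\chi\rho$.
\item For each carrier and each $i\ge i_0$, take the $2^{Di}$ boxes of side $2^{-i}\varrho_n$ that tile the layer under its bottom face between the depths $2^{-i}\varrho_n$ and $2^{1-i}\varrho_n$.
\end{itemize}
All boxes lie in collars, so boxes and carriers have disjoint interiors. Fill the boxes of stage $n$ with parameter $R_n$. The family $\cE_0$ consists of all carriers and all fillings.

The following facts about stage $n$ are immediate from the construction and from $D<\ell$. A box of side $\rho'$ is at distance at least $\rho'$ from every carrier. For $\rho'\lesssim\rho\lesssim2^{-h_n}$, a ball of radius $\rho$ meets $O((\rho/\rho')^\ell)$ boxes with side in $[\rho',2\rho']$. For $\varrho_n\lesssim\rho\lesssim2^{-h_n}$, it meets $O((\rho/\varrho_n)^\ell)$ carriers.

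By \eqref{hn}, stage $n$ therefore has at most
\[
C2^{Dh_n}(2^{-h_n}/\rho')^\ell\lesssim R_n^{\theta-\ell}(\rho')^{-\ell}
\]
boxes with side in $[\rho',2\rho']$. It also has at most $\varrho_n^{-\ell}$ carriers. By \eqref{fill}, it contributes $O(2^{-(t-\theta)h_n})$ to $\sum r_e^t$ for $t>\theta$, and this is summable in $n$. In the same way, since $\ell<\alpha<u$, the cubes inside one cell of stage $n$ have total weight
\begin{equation}\label{cell}
\sum p_e\lesssim R_n^{\alpha-u}2^{-\alpha h_n}.
\end{equation}

Let $Z$ be the set of points $x=\pi(e_1e_2\cdots)$, where $e_n$ is a carrier of stage $n$. Fix $x\in Z$, and put $y_n=\pi(e_ne_{n+1}\cdots)$ and $c_0=\chi/b$.

\smallskip
\emph{Step 1: $\mu(B(y_n,\rho))\lesssim R_n^{\alpha-u}\rho^\alpha$ for $c_02^{-h_n}\le\rho\le\chi$.} The ball lies at heights below $\min\{3/4,C\rho\}$. So it meets the slab of stage $k$ only if $2^{-h_k}\lesssim\rho$, and then it meets $O((2^{h_k}\rho)^D)$ cells. By \eqref{cell}, that slab contributes at most
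\[
C\rho^D2^{-(\alpha-D)h_k}R_k^{\alpha-u}\lesssim R_k^{\alpha-u}\rho^\alpha .
\]
The sum of the right-hand side over $k\le n$ is $O(R_n^{\alpha-u}\rho^\alpha)$. By \eqref{hn}, the left-hand side is comparable to $\rho^D2^{-\nu h_k}$, where $\nu=\alpha-D-(\ell-D)/q_+>0$. So its sum over $k>n$ is at most a constant times its value at $k=n$.

\smallskip
\emph{Step 2: the same bound holds for $c_0\varrho_n2^{-h_{n+1}}\le\rho\le c_02^{-h_n}$.} The ball now lies in the interior of one cell. The boxes it meets have sides less than $\rho$. Summing over dyadic $\rho'$, they contribute at most
\[
C\sum_{\rho'\le\rho}(\rho/\rho')^\ell R_n^{\alpha-u}(\rho')^\alpha\lesssim R_n^{\alpha-u}\rho^\alpha .
\]
If $\rho\ge\chi\varrho_n$, the carriers contribute at most $C(\rho/\varrho_n)^\ell\varrho_n^u\lesssim\rho^u$. If $\rho<\chi\varrho_n$, the ball meets only the carrier $e_n$. By Step 1, its contribution is at most
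\[
\varrho_n^u\,\mu(B(y_{n+1},\rho/\varrho_n))\lesssim\varrho_n^uR_{n+1}^{\alpha-u}(\rho/\varrho_n)^\alpha=R_n^{\alpha-u}\rho^\alpha .
\]

\smallskip
\emph{Step 3: $d_\mu(x)=\alpha$.} The point $y_n$ lies within $2^{1-h_{n+1}}\varrho_n$ of the bottom face of $e_n$. Hence, for $C\varrho_n2^{-h_{n+1}}\le\rho\le c_02^{-h_n}$, the ball $B(y_n,\rho)$ contains a box of stage $n$ with side $\asymp\rho$. One uses a box of the first kind when $\rho$ is much larger than $\varrho_n$, and of the second kind otherwise. So $\mu(B(y_n,\rho))\gtrsim\delta R_n^{\alpha-u}\rho^\alpha$ in this range.

Put $a_n=c_0R_n2^{-h_n}$. For $r\le a_n$ we have $B(y_n,r/R_n)\subset\Int X$, and so
\[
\mu(B(x,r))=\delta^{n-1}R_n^u\,\mu(B(y_n,r/R_n)).
\]
Together with Step 2, this gives $\delta^nr^\alpha\lesssim\mu(B(x,r))\lesssim r^\alpha$ for $Ca_{n+1}\le r\le a_n$. Since $n=o(\log(1/a_n))$, monotonicity in $r$ gives $d_\mu(x)=\alpha$.

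\smallskip
\emph{Step 4: $\HD(Z)\ge\Gamma$.} Choose the carriers independently and uniformly, and let $\zeta$ be the law of $x$. There are at least $b^{\ell i_{n-1}}=R_n^{-\ell+o(1)}$ words $e_1\cdots e_{n-1}$. Their cubes have side $R_n$ and disjoint interiors. For $R_n2^{-h_n}\le r\le R_n$, the bound $R_n\lesssim r^\lambda$ from \eqref{hn} gives
\[
\zeta(B(x,r))\le R_n^{\ell-o(1)}(r/R_n)^D\le r^{D+\lambda(\ell-D)-o(1)}=r^{\Gamma-o(1)}.
\]
For $R_{n+1}\le r\le\rho:=R_n2^{-h_n}$ we get $\zeta(B(x,r))\le\rho^{\Gamma-o(1)}(r/\rho)^\ell\le r^{\Gamma-o(1)}$, because $\ell\ge\Gamma$. The mass distribution principle finishes the proof.
\end{proof}

\subsection{The exact range of the formalism}

Under the hypotheses of \cite{RU}, Theorem~\ref{Jr} and \eqref{Tlow} give
\[
T^*(\alpha(q))\ge\max\{0,\ \theta+q(\alpha(q)-u)\}.
\]
So, by Theorem~\ref{main}, the formalism can fail at $\alpha=\alpha(q)$ only if
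\begin{equation}\label{fail}
q>0\qquad\text{and}\qquad\max\{0,\ \theta+q(\alpha-u)\}<\Gamma(\alpha).
\end{equation}
Recall that $\Gamma(\alpha)\le\min\{\theta\alpha/u,d-1\}$ for $\alpha\ge u$, and $\Gamma(\alpha)\le\ell(\alpha)$ for $\alpha<u<d$. Hence \eqref{fail} implies one of the following:
\begin{equation}\label{alt}
\alpha>u,\ \ \theta<d-1,\ \ q<\theta/u;\qquad\text{or}\qquad\kappa<\alpha<u<d,\ \ q>q_+ .
\end{equation}
We now show that \eqref{fail} is the only restriction.

\begin{thm}\label{sharp}
Let $d\ge1$ and $0<\theta<\min\{u,d\}$, and let $q$ and $\alpha$ satisfy \eqref{fail}. Then there is a cofinitely regular system of homotheties of $[0,1]^d$, satisfying SOSC and with finiteness parameter $\theta$, and there is a family $F=\Psi+u\Log$ with $\Psi$ bounded and $P(F)=0$, such that
\[
\alpha(q)=\alpha\qquad\text{and}\qquad0\le T^*(\alpha)<f_\mu(\alpha)=\Gamma(\alpha).
\]
\end{thm}

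\begin{proof}
Choose $h$ strictly between the two sides of the second inequality in \eqref{fail}. Then $0<h<\min\{\alpha,d\}$, and $t_0=h-q\alpha$ satisfies $qu+t_0>\theta$. By \eqref{alt}, either $q<1$ and $t_0>\theta-qu>0$, or $q>1$ and $t_0>\theta-qu>d(1-q)$.

Take three disjoint cubes $U_1,U_2,U_3\subset\Int X$ at heights above $3/4$. Let $k$ be a large integer, and let $a\in[\alpha-\e,\alpha+\e]$, where $\e$ is small. To $\cE_0$ we add three families.
\begin{itemize}
\item In $U_1$ put $\lceil2^{\theta j}\rceil$ cubes of side $2^{-j}$ for every large $j$. This is possible because $\theta<d$: those of side $2^{-j}$ fit into a cube of side $cj^{-2}$. These cubes, and those of $\cE_0$, receive the weights $r_e^u/k$.
\item In $U_2$ put $N$ cubes of side $N^{-1/h}$, each with weight $N^{-a/h}$. Here $N$ is fixed, and so large that the cubes fit and have total weight at most $1/2$.
\item If $q<1$, put one cube of side $1/k$ in $U_3$. If $q>1$, cut $U_3$ into $k^d$ equal cubes. The cubes of this family share the remaining weight equally.
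\end{itemize}
The system satisfies SOSC. It has $\sum r_e^\theta=\infty$ and $\sum r_e^t<\infty$ for $t>\theta$, and its weights satisfy $p_e\asymp r_e^u$. For large $k$, Proposition~\ref{core} gives $f_\mu(\alpha)\ge\Gamma(\alpha)$.

The temperature is determined by $\sum_ep_e^{q'}r_e^{T(q')}=1$. Let $(q',t')$ range over a small neighbourhood of $(q,t_0)$. The cubes of $\cE_0$ and $U_1$ contribute $O(k^{-q'})$ to $\sum p_e^{q'}r_e^{t'}$. Those of $U_3$ contribute $O(k^{-t'})$ if $q<1$, and $O(k^{d(1-q')-t'})$ if $q>1$. Therefore
\[
\sum_ep_e^{q'}r_e^{t'}\longrightarrow N^{1-(q'a+t')/h}\qquad(k\to\infty),
\]
uniformly in $q'$, $t'$ and $a$. If $\e$ is small enough, it follows that $T(q')\to h-q'a$, uniformly in $a$ and in $q'$ near $q$. By convexity, $\alpha(q)\to a$.

For large $k$ we thus have $\alpha(q)<\alpha$ when $a=\alpha-\e$, and $\alpha(q)>\alpha$ when $a=\alpha+\e$. By the implicit function theorem, $\alpha(q)$ depends continuously on $a$. So $\alpha(q)=\alpha$ for some $a$. For that choice,
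\[
T^*(\alpha)=q\alpha+T(q)\le h+q\e+o(1)<\Gamma(\alpha),
\]
provided $\e$ is small and $k$ is large. Theorem~\ref{main} now gives $f_\mu(\alpha)=\Gamma(\alpha)$.
\end{proof}

Condition \eqref{fail} holds for every $\alpha\in(\kappa,u)$ when $q$ is large. If $0<\theta<d-1$, it holds for every $\alpha>u$ when $q$ is small. These are all the levels with $\Gamma(\alpha)>0$ at which Theorem~\ref{main} leaves room for a failure, so $\Gamma$ is attained at each of them. In terms of $q$, the result reads as follows.

\begin{cor}\label{range}
Fix $d\ge1$ and $0\le\theta<\min\{u,d\}$. The identity
\[
f_\mu(\alpha(q))=q\alpha(q)+T(q)
\]
holds for all cofinitely regular systems and all families as in Theorem~\ref{main} if and only if neither of the following occurs:
\begin{itemize}
\item[(i)] $\theta<d-1$ and $0<q<\theta/u$;
\item[(ii)] $\theta>0$, $u<d$ and $q>(d-\theta)/(d-u)$.
\end{itemize}
In particular, it holds for all such systems and all $q\in\R$ if and only if either $\theta=0$, or $\theta\ge d-1$ and $u\ge d$.
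\end{cor}

\begin{proof}
A failure implies \eqref{alt}, hence (i) or (ii). Conversely, in case (i) condition \eqref{fail} holds for $\alpha$ slightly larger than $u$. In case (ii) it holds for $\alpha$ slightly larger than $\kappa$. Apply Theorem~\ref{sharp}.
\end{proof}

\begin{rem}
The formalism can fail even for the $\HD(J)$-conformal measure. Suppose that $\Gamma(\alpha)>d-1$, which for $d=1$ just means $\kappa<\alpha<u$. In the second construction of Proposition~\ref{core}, take $\delta=1$ and discard finitely many stages, so that $\sum r_e^u<1/2$. This does not affect Steps 1--4. Add the family in $U_1$, starting from a large $j$, and then finitely many equal cubes in $U_2$, so that $\sum r_e^u=1$. With $p_e=r_e^u$ we have $u=\HD(J)$ and $T(q)=u(1-q)$. Every point of $J_r$ that has a local dimension then has local dimension $u$. Nevertheless $f_\mu(\alpha)=\Gamma(\alpha)>0$.
\end{rem}

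\end{document}
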